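# Error locators and the list decoding of folded Reed-Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Guruswami (2011) showed that the messages of an $m$-folded Reed-Solomon code of rate $R$ within relative distance $\frac{s}{s+1}\left(1-\frac{mR}{m-s+1}\right)$ of a received word lie in an affine subspace of dimension at most $s-1$, computable in quadratic time. He deduced that a random subcode of rate $(1-\zeta)R$ can be decoded to this radius with list size $O(s/\zeta)$. We give a short proof of both statements, with list size $s$ and no subcode.

The bound $s$ is due to Chen and Zhang, who combine a subspace design theorem with an induction over partitions of the list. We replace both steps by one paragraph, which shows that the spaces of *error-locator polynomials* of any $s+1$ messages are linearly independent. The idea is to take the Wronskian of the locators instead of the messages.

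The locators are also common eigenvectors of matrices that the decoder can compute. This gives a deterministic list decoder running in time $q\cdot n^{O(1)}$, with an exponent independent of $s$.

## 1 Introduction

A Reed-Solomon code represents a polynomial of degree less than $k$ over $\mathbb F_q$ by its values at $n$ points. At rate $R=k/n$, it can be uniquely decoded from a fraction $(1-R)/2$ of errors. The Welch-Berlekamp decoder [22] does this using an *error locator*, a polynomial that vanishes at the corrupted positions. After multiplication by a locator, the received word and the codeword coincide.

A decoder that may return a short list of messages can hope to correct a fraction of errors close to $1-R$. Guruswami and Rudra [11] were the first to achieve this with explicit codes, namely the following ones.

**Definition 1** (Folded Reed-Solomon code). *Let $\gamma$ generate $\mathbb F_q^*$, let $n=Nm\le q-1$, and let $1\le k<n$. A* message *is a polynomial $f\in\mathbb F_q[X]$ of degree less than $k$. Its encoding in $\mathrm{FRS}_q^{(m)}[n,k]$ consists of the $N$* columns
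$$\bigl(f(\gamma^{im}),f(\gamma^{im+1}),\dots,f(\gamma^{im+m-1})\bigr)\in\mathbb F_q^m,\qquad 0\le i<N.$$
*The rate is $R=k/n$, and errors are counted by columns.*

Building on an interpolation step of Vadhan [21], Guruswami [9] gave a linear-algebraic decoder for these codes (see also [12]). For a parameter $s$, it confines the list to an affine subspace of dimension at most $s-1$. To make the list short, he restricted the messages to a pseudorandom *subspace-evasive* set. Explicit sets of this kind were later constructed in [6, 3].

Kopparty, Ron-Zewi, Saraf and Wootters [14] found that the full code already has constant list size. After improvements by Tamo [20] and Srivastava [19], the best bound is that of Chen and Zhang [5], obtained concurrently with [19]: the list has at most $s$ elements. The simplest proof of it that we know is the exposition by Garg, Harsha, Kumar, Saptharishi and Shankar [8]. See [16] for a survey of the area.

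**Contribution of this note.** We reprove both theorems of [9] (Theorem 8 below). The new step is Lemma 5. All the locators we consider lie in one vector space, of dimension $K$. The locators of a message in the list form a subspace of dimension greater than $K/(s+1)$, and any $s+1$ of these subspaces are independent. So the list has at most $s$ elements, and in particular its affine span has dimension at most $s-1$. Both combinatorial conclusions of [9] thus follow without interpolation, randomness, subspace designs or induction.

We claim no new idea for *computing* the subspace in quadratic time. We use the equation of [21, 9], find it by the elimination procedure of Kötter [15] (see also [2]), and solve it by long division. For fixed $s$, the entire proof relies on no outside result. A fast interpolation routine is cited only to keep the time quadratic when $s$ grows with $n$.

**Faster pruning via eigenvalues.** Extracting the list from the subspace takes time $q^{O(s)}$ in [9]. Ashvinkumar, Habib and Srivastava [1] gave a randomized method that is polynomial in $s$, and a deterministic one that is near-linear in $n$ but doubly exponential in $s$. They asked for a deterministic decoder that is polynomial in both parameters. Locators give one whenever $q\le n^{O(1)}$, which includes the usual choice $q=\Theta(n)$ (Theorem 10).

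**Organization.** Section 2 contains the complete proof of the theorems of [9]. Section 3 comments on the method and its sources. Section 4, which the main proof does not need, gives the pruning algorithm.

## 2 Decoding folded Reed-Solomon codes with list size $s$

Fix an integer $1\le s\le m$ and a received word $y$, viewed as a function from $\{1,\gamma,\dots,\gamma^{n-1}\}$ to $\mathbb F_q$. Put
$$\rho_s=\frac{s}{s+1}\left(1-\frac{mR}{m-s+1}\right).$$
Let $\mathcal L$ be the list of messages whose encodings differ from $y$ in at most $\rho_sN$ columns. These are the statements we will prove.

**Theorem 2** (Guruswami [9, Theorems 7 and 10]).

*(i) A basis for an affine subspace of dimension at most $s-1$ containing $\mathcal L$ can be found in time $O((n\log q)^2)$.*

*(ii) For $0<\zeta<1$, there is a Monte Carlo construction of a subcode, whose messages form a variety in $\mathbb F_q^k$, that with high probability has the following properties. Its rate is at least $(1-\zeta)R$, and for every $1\le s\le m$ it can be list decoded from a fraction $\rho_s$ of errors in time $q^{O(s)}$ with list size $O(s/\zeta)$. In particular, a fraction $1-R-\varepsilon$ of errors can be corrected in polynomial time with $m=\Theta(1/\varepsilon^2)$ and list size $O(1/\varepsilon^2)$.*

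### 2.1 How the earlier proofs go

In [9], part (ii) is derived from part (i). A random polynomial over $\mathbb F_{q^k}$ defines a variety, a union bound over subspaces shows that it is evasive, and a second moment estimate shows that it is large.

The route of [5, 8] avoids the subcode and has three steps.

1. Linearly independent polynomials have a nonzero folded Wronskian.
2. Counting its zeros with multiplicity gives the subspace design inequality of Guruswami and Kopparty [10]. This handles lists of affinely independent messages.
3. A general list is partitioned along a flag of affine subspaces, and its agreements with $y$ are bounded by induction on the parts.

The third step is needed because distinct messages can be affinely dependent, in which case the Wronskian of their differences vanishes. We use only the first step. We apply it to all but one of the terms in a shortest linear relation among locators, and these are automatically independent.

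### 2.2 Difference operators

Given $A_0,\dots,A_{d-1}\in\mathbb F_q[X]$, not all zero, define
$$(Lg)(X)=\sum_{\ell=0}^{d-1}A_\ell(X)\,g(\gamma^\ell X),\qquad D=\max_\ell\deg A_\ell. \tag{1}$$
Call $r\in\{0,\dots,n-1\}$ *exceptional* if $L(X^r)$ has degree less than $D+r$. The next lemma is the triangularity observation of [9], applied to the highest coefficient. Its corollary is the folded Wronskian criterion [7, 10].

**Lemma 3.** *At most $d-1$ values of $r$ are exceptional.*

*Proof.* Let $a_\ell$ be the coefficient of $X^D$ in $A_\ell$. The coefficient of $X^{D+r}$ in $L(X^r)$ is the value at $\gamma^r$ of the nonzero polynomial $\sum_{\ell<d}a_\ell Z^\ell$. The points $\gamma^r$, $0\le r<n$, are distinct. □

**Corollary 4.** *If $g_1,\dots,g_d$ have degree less than $n$ and are linearly independent over $\mathbb F_q$, then the matrix $\bigl(g_j(\gamma^\ell X)\bigr)_{0\le \ell<d,\;1\le j\le d}$ is nonsingular over $\mathbb F_q(X)$.*

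*Proof.* After clearing denominators, a dependence among the rows is an operator (1) that annihilates the span of the $g_j$. This span contains nonzero polynomials of $d$ different degrees. All these degrees would be exceptional, contradicting Lemma 3. □

### 2.3 Independence of error locators

Set
$$S=\{\gamma^{im+j}:0\le i<N,\ 0\le j\le m-s\},\qquad M=|S|=N(m-s+1),\qquad K=M-k+1.$$
Then $\rho_s=\frac{s}{s+1}(1-k/M)$. If $k>M$ the list is empty, so we assume $1\le K\le n$.

Call $x\in S$ *bad* for a message $f$ if $f(\gamma^\ell x)\ne y(\gamma^\ell x)$ for some $0\le\ell<s$. The points $x,\gamma x,\dots,\gamma^{s-1}x$ belong to a single column, so bad points occur only in erroneous columns. Hence every $f\in\mathcal L$ satisfies
$$\#\{\text{bad points for }f\}\le\rho_sM=\frac{s(M-k)}{s+1}. \tag{2}$$

Let $\mathcal P$ be the space of polynomials of degree less than $K$. The space of *locators* of $f$ is
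$$\mathcal E_f=\{E\in\mathcal P: E(x)=0\text{ for every }x\text{ that is bad for }f\}.$$
Each bad point imposes one linear condition, so (2) gives
$$\dim\mathcal E_f>\frac{K}{s+1}\qquad\text{for all }f\in\mathcal L. \tag{3}$$
By definition, every $E\in\mathcal E_f$ satisfies the Welch-Berlekamp identity
$$E(x)f(\gamma^\ell x)=E(x)\,y(\gamma^\ell x)\qquad(x\in S,\ 0\le\ell<s). \tag{4}$$

**Lemma 5.** *If $f_0,\dots,f_s$ are distinct messages, then the sum $\mathcal E_{f_0}+\dots+\mathcal E_{f_s}$ is direct.*

*Proof.* Suppose not, and take a relation with the fewest nonzero terms. After renumbering, it reads
$$E_0+E_1+\dots+E_d=0,\qquad 0\ne E_j\in\mathcal E_{f_j},\quad 1\le d\le s.$$
By minimality, $E_1,\dots,E_d$ are linearly independent over $\mathbb F_q$.

For $0\le\ell<s$, the polynomial $\sum_{j=0}^dE_j(X)f_j(\gamma^\ell X)$ vanishes on $S$ by (4). Its degree is at most $(K-1)+(k-1)<M$, so it is zero. Writing $h_j=f_j-f_0$ and eliminating $E_0$, we obtain
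$$\sum_{j=1}^dE_j(X)\,h_j(\gamma^\ell X)=0\qquad(0\le\ell<s).$$
Now move the shifts onto the locators, by taking $\ell=d-1-i$ and substituting $\gamma^iX$ for $X$:
$$\sum_{j=1}^dE_j(\gamma^iX)\,h_j(\gamma^{d-1}X)=0\qquad(0\le i<d).$$
The matrix $\bigl(E_j(\gamma^iX)\bigr)$ is nonsingular by Corollary 4. So every $h_j$ is zero, contradicting $f_1\ne f_0$. □

Since $\dim\mathcal P=K$, Lemma 5 and (3) give
$$|\mathcal L|\le s. \tag{5}$$

### 2.4 Computing a subspace that contains the list

A *form* is a polynomial $Q=A(X)+\sum_{\ell=0}^{s-1}A_\ell(X)Y_\ell$. Its *weight* is the largest of the numbers $\deg A$ and $k-1+\deg A_\ell$, where $\deg 0=-\infty$. For $x\in S$, write $p_x=(x,y(x),y(\gamma x),\dots,y(\gamma^{s-1}x))$.

**Lemma 6.** *A nonzero form of weight at most $\frac{M+s(k-1)}{s+1}$ that vanishes at every $p_x$ can be found with $O(sn^2)$ field operations.*

*Proof.* Start with the $s+1$ forms $1,Y_0,\dots,Y_{s-1}$, whose weights sum to $s(k-1)$. Treat the points $x\in S$ in turn. If all the forms vanish at $p_x$, do nothing. Otherwise, choose as pivot a form of least weight among those not vanishing there. Subtract scalar multiples of it from the other nonvanishing forms to make them vanish at $p_x$. Then multiply the pivot by $X-x$.

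This step preserves the earlier zeros. It also preserves linear independence over $\mathbb F_q(X)$, so no form becomes zero. The pivot gains one unit of weight, and no other weight increases. The final weights therefore sum to at most $M+s(k-1)$, and we return the lightest form.

A form that has been the pivot $t$ times has weight at most $k-1+t$, and hence at most $k+t+s(t+1)$ coefficients. The values of $t$ sum to at most $M$. So these coefficient bounds sum to $O(sn)$, and each of the $M$ steps costs $O(sn)$ operations. □

**Lemma 7.** *Given a form as in Lemma 6, a basis for an affine subspace of dimension at most $s-1$ containing $\mathcal L$ can be found with $O(n^2)$ field operations.*

*Proof.* Let $f\in\mathcal L$. The polynomial $Q(X,f(X),\dots,f(\gamma^{s-1}X))$ has degree at most the weight of $Q$, and it vanishes at every point of $S$ that is not bad for $f$. By (2) there are at least $\frac{M+sk}{s+1}$ such points, so it is zero.

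If all the $A_\ell$ are zero, it follows that $\mathcal L$ is empty. Otherwise, let $L$ be the operator (1) with $d=s$. Every $f\in\mathcal L$ satisfies $Lf=-A$.

We solve this by long division, for $r=k-1,\dots,0$. If $r$ is not exceptional, comparing coefficients of $X^{D+r}$ determines the coefficient of $X^r$ in $f$ as an affine function of the higher ones. If $r$ is exceptional, leave that coefficient free. The resulting polynomials form an affine subspace containing $\mathcal L$. Its dimension is at most $s-1$ by Lemma 3.

The weight bound gives $D\le K/(s+1)$, so $s(D+1)\le 2n$. Tabulating $L(X^r)=X^r\sum_\ell\gamma^{\ell r}A_\ell(X)$ for all $r<k$ costs $O(ks(D+1))$ operations. One division then costs $O(k(D+1))$. At most $s$ divisions give an affine basis: set all free coefficients to zero, and then set each in turn to one. The total is $O(kn)$. □

Together with (5), these two lemmas yield the main result.

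**Theorem 8.** *For every code $\mathrm{FRS}^{(m)}_q[n,k]$, every $1\le s\le m$ and every received word, the list $\mathcal L$ has at most $s$ elements. A basis for an affine subspace of dimension at most $s-1$ containing it can be found deterministically in time $O((n\log q)^2)$, and the list itself in time $q^{O(s)}$.*

*Proof.* The size bound is (5). A field operation takes time $O(\log^2q)$, so Lemmas 6 and 7 give the subspace in the stated time for fixed $s$. The comment below makes the constant independent of $s$. To find $\mathcal L$, test each of the at most $q^{s-1}$ elements of the subspace, recalling that $n<q$. □

Theorem 2(i) is part of this statement. Theorem 2(ii) follows by taking the variety to be all of $\mathbb F_q^k$, with no randomness and no loss of rate. For its last sentence, choose $s=\lceil1/\varepsilon\rceil$ and $m=s^2$. Then
$$\rho_s=\frac{s}{s+1}-\frac{s^3}{s^3+1}R\ \ge\ 1-R-\varepsilon,$$
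and the list size is at most $\lceil1/\varepsilon\rceil$.

**Comment on the runtime for growing $s$.** The quadratic bound of [9] is sometimes read as hiding a polynomial in $s$, for example in [1]. To obtain an absolute constant, we only have to remove the factor $s$ from Lemma 6.

If $k<m$, interpolate each column of $y$ by a polynomial of degree less than $m$. A member of $\mathcal L$ appears more than $N/(s+1)$ times among these $N$ polynomials. Return the affine span of the at most $s$ messages that appear this often. The cost is $O(Nm^2+N^2m)=O(n^2)$.

If $k\ge m$, we may assume $s<\sqrt n$. Indeed, suppose $s^2\ge n$, so that $s\ge2$, and put $u=m-s+1$. Then
$$s(s+1)(\rho_s-\rho_{s-1})=1-\frac kN\cdot\frac{s^2+u}{u(u+1)}\le1-\frac{ks^2}{Nm^2}\le0,$$
so a subspace computed for $s-1$ also serves for $s$.

Finally, like [9], we call a fast interpolation routine. By [13, Theorem 1.5], a nonzero form of least weight vanishing at $M\le n$ given points can be computed deterministically with $s^{\omega-1}n(\log n)^{O(1)}$ field operations. Here $\omega\le2.81$ is an exponent for matrix multiplication. That form obeys the weight bound of Lemma 6, and for $s<\sqrt n$ the cost is $O(n^2)$.

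## 3 Remarks on the method

**Average radius.** Lemma 5 does not require the messages to be close to $y$. If distinct messages $f_0,\dots,f_s$ have $b_0,\dots,b_s$ bad points, it gives $\sum_j(K-b_j)\le K$. Their encodings therefore have at least $sK/(m-s+1)$ erroneous columns in total. This recovers the average-radius form of the bound in [5].

**Sources of the ideas.** Identity (4) is from [22]. Choosing a shortest relation is the classical way to prove that eigenvectors with distinct eigenvalues are independent. Linear relations among polynomials with prescribed roots also underlie the GM-MDS theorem [17, 23] and the work on higher-order MDS codes [18, 4], which obtains optimal list sizes for generic or specially chosen evaluation points. The step we have not found in earlier work is the transfer of the shifts from the messages to the locators in Lemma 5.

**What the argument does not give.** The proof multiplies polynomials, so unlike [5] it does not apply to abstract subspace design codes. It also does not replace subspace-evasive sets in list *recovery*, where the full code has lists of size exponential in $1/\varepsilon$ [5].

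## 4 Pruning the subspace via eigenvalues

The proof of Lemma 5 suggests that locators should be eigenvectors. Once the subspace of Theorem 8 is known, we can write down the matrices. Let this subspace be $g_0+\mathrm{span}(g_1,\dots,g_d)$, where $d<s$ and $g_1,\dots,g_d$ are linearly independent.

**Lemma 9.** *With $n^{O(1)}$ field operations, one can compute linear maps $T_1,\dots,T_d:\mathcal P\to\mathcal P$ with the following property. If $f=g_0+\sum_ic_ig_i$ and $E\in\mathcal E_f$, then $T_iE=c_iE$ for all $i$.*

*Proof.* Consider the homogeneous linear system
$$\sum_{i=1}^dF_i(x)\,g_i(\gamma^\ell x)=E(x)\bigl(y(\gamma^\ell x)-g_0(\gamma^\ell x)\bigr)\qquad(x\in S,\ 0\le\ell<s) \tag{6}$$
in the unknowns $E,F_1,\dots,F_d\in\mathcal P$. In a solution with $E=0$, each polynomial $\sum_iF_i(X)g_i(\gamma^\ell X)$ has degree less than $M$ and vanishes on $S$, so it is zero. Corollary 4 then forces $F_1=\dots=F_d=0$.

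Thus, on the solution space, each $F_i$ is a linear function of $E$. Compute these functions by Gaussian elimination and extend them arbitrarily to linear maps $T_i$ on $\mathcal P$. For $f$ and $E$ as in the statement, (4) says that $(E,c_1E,\dots,c_dE)$ solves (6). Hence $T_iE=c_iE$. □

**Theorem 10.** *For every $1\le s\le m$, the list $\mathcal L$ can be computed deterministically with $q\cdot n^{O(1)}$ field operations, where the implied constant is absolute.*

*Proof.* For $0\le j\le d$ and $c\in\mathbb F_q^j$, let
$$V(c)=\{E\in\mathcal P:T_iE=c_iE\text{ for }1\le i\le j\}.$$
For fixed $j$, the sum of these spaces is direct. This follows by induction on $j$, since the subspaces $V(c,a)\subseteq V(c)$, for $a\in\mathbb F_q$, lie in different eigenspaces of $T_{j+1}$.

Call $c$ *heavy* if $\dim V(c)>K/(s+1)$. There are at most $s$ heavy tuples of each length, and every prefix of a heavy tuple is heavy. Starting from the empty tuple and trying all $q$ extensions, we find all heavy tuples of length $d$ with at most $dsq$ rank computations.

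By (3) and Lemma 9, these tuples include the coordinates of every member of $\mathcal L$. It remains to compare the at most $s$ corresponding codewords with $y$. □
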